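\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{microtype,amsfonts,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{instance}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[itemize]{leftmargin=3em}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\chitop}{\chi_{\mathrm{top}}}

\title[Mirror duality for double cover Calabi--Yau varieties]
{A short proof of topological mirror duality for double cover
Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

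\begin{document}

\begin{abstract}
Hosono, Lee, Lian, and Yau attached to a pair of dual nef-partitions two
singular Calabi--Yau double covers \(Y\to X\) and \(Y^{\vee}\to X^{\vee}\) of
toric manifolds of dimension \(n\). They proved that the Euler characteristics
of \(Y\) and \(Y^{\vee}\) agree up to the sign \((-1)^{n}\), and that the Hodge
diamonds are mirror to each other when \(n=3\). Harder and Lee extended the
second statement to all \(n\) using irregular Hodge theory. We deduce these
results from the formula
\(h^{p,q}(Y)=h^{p,q}(X)+h^{n-p,q}(X^{\vee})\),
which we prove with one Koszul complex and one count of lattice points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
The most basic prediction of mirror symmetry is that a mirror pair
\((Y,Y^{\vee})\) of Calabi--Yau \(n\)-folds satisfies
\begin{equation}
\label{eq:mirror}
h^{p,q}(Y)=h^{n-p,q}(Y^{\vee})\quad\text{for all } p,q.
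\end{equation}
Batyrev \cite{Bat94} and Borisov \cite{Bor93} found candidates for such pairs
among hypersurfaces and complete intersections in toric varieties. They
verified \eqref{eq:mirror} for the string-theoretic Hodge numbers in
\cite{BB96}.

The same combinatorial data lead to a second class of examples. The study of
\(K3\) double planes branched along six lines in \cite{HLTY,HLY} suggested that
their mirrors are double covers of the del Pezzo surface of degree \(6\). The
two base surfaces are related by the duality of nef-partitions. Starting from
this example, Hosono, Lee, Lian, and Yau \cite{HLLY} constructed singular
Calabi--Yau double covers \(Y\to X\) and \(Y^{\vee}\to X^{\vee}\) of dual toric
manifolds in every dimension \(n\). Their main results are the equality
\(\chitop(Y)=(-1)^{n}\chitop(Y^{\vee})\) and, for \(n=3\), the relation
\eqref{eq:mirror}.

Their proof has two parts. The first computes the Euler characteristic of the
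branch locus by inclusion--exclusion. A formula of Danilov and Khovanskii
\cite{DKh86} turns each term into an alternating sum of volumes of pyramids
over Cayley polytopes, and the volume that survives is identified with
\(\chitop(X^{\vee})\) by means of a vector bundle over \(X^{\vee}\). The second
part finds \(h^{p,q}(Y)\) for \(p+q\ne n\) from logarithmic Hodge theory on
\(Y\), the affine vanishing theorem, and the hard Lefschetz theorem for
orbifolds. For \(n=3\) the two parts together determine \(h^{2,1}(Y)\).

Harder and Lee \cite{HL} later proved \eqref{eq:mirror} for all \(n\). They
relate the Hodge numbers of the covers to irregular Hodge numbers of
Landau--Ginzburg models and apply their duality theorem for stacky Clarke
mirror pairs. On the way they prove a duality for certain
\((\mathbb{Z}/2)^{r}\)-covers, which we do not discuss here.

\subsection{Statements of main results}
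This paper gives a short direct computation of the whole Hodge diamond of
\(Y\). Let \(\Delta=\Delta_{1}+\cdots+\Delta_{r}\) and
\(\nabla=\nabla_{1}+\cdots+\nabla_{r}\) be dual nef-partitions of dimension
\(n\). Choose maximal projective crepant partial (MPCP) desingularizations
\(X\to\mathbf{P}_{\Delta}\) and \(X^{\vee}\to\mathbf{P}_{\nabla}\). As in
\cite{HLLY}, the standing hypothesis is that these are \emph{smooth}.

The nef-partition splits the toric boundary of \(X\) into nef divisors,
\(D=E_{1}+\cdots+E_{r}\). For general \(Z_{i}\in|E_{i}|\), let \(Y\to X\) be
the double cover branched along
\[
B=D+Z_{1}+\cdots+Z_{r}.
\]
The dual nef-partition gives \(Y^{\vee}\to X^{\vee}\) in the same way
(see \S\ref{subsec:toric} and \S\ref{subsec:gauge} for the definitions).

\begin{theorem}[={\bf Theorem}~\ref{thm:formula}]
For all \(n\) and all \(p,q\),
\[
h^{p,q}(Y)=h^{p,q}(X)+h^{n-p,q}(X^{\vee}).
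\]
\end{theorem}

Passing to the dual nef-partition and replacing \(p\) by \(n-p\) interchanges
the two summands. We thus recover \cite[Theorems 1.1 and 1.2]{HLLY} and their
extension \cite[Theorem 1.5(2)]{HL}.

\begin{theorem}[={\bf Theorem}~\ref{thm:duality}]
In every dimension \(n\), the pair \((Y,Y^{\vee})\) satisfies
\eqref{eq:mirror} and \(\chitop(Y)=(-1)^{n}\chitop(Y^{\vee})\).
\end{theorem}

The proof is organized around the bundle \(\sT=T_{X}(-\log B)\). The
anti-invariant \(p\)-forms on \(Y\) are the sections of \(\wedge^{n-p}\sT\).
Because \(B\) contains the toric boundary, \(\sT\) is the kernel of a
surjection from a trivial bundle onto \(\sE=\bigoplus_{i}\sO_{X}(E_{i})\). The
Koszul complex of this surjection resolves \(\wedge^{p}\sT\) by sums of nef line
bundles. Together with Serre duality, it shows that \(\wedge^{p}\sT\) has
cohomology only in degree \(p\), and it expresses the dimension of that
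cohomology through the numbers \(h^{0}(\Sym^{k}\sE)\). Summing geometric series
identifies the answer with \(h^{p,p}(X^{\vee})\).

One complex therefore replaces both parts of the proof in \cite{HLLY}, and it
also separates the middle Hodge numbers. We use no inclusion--exclusion,
volumes, Danilov--Khovanskii formula, affine vanishing, or hard Lefschetz
theorem, and no Landau--Ginzburg models. Beyond the definitions of the objects
involved, the inputs are Serre duality, the Poincar\'e lemma, and four textbook
facts on toric varieties listed in \S\ref{subsec:toric}.

\begin{remark}
The individual tools have precedents. The decomposition \eqref{eq:push} of
forms on a double cover is due to Esnault and Viehweg
\cite[Lemma 3.16]{EV92} (see also \cite[Lemma 1.5]{Ara14}) and is used in
\cite{HLLY} and \cite{HL}; we include its proof.
Proposition~\ref{prop:sequence} is a toric analogue of the Steiner resolution
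of logarithmic bundles on \(\mathbb{P}^{n}\) \cite{DKa93,Ang14}. Koszul
resolutions of logarithmic forms are familiar from the theory of Jacobian rings
\cite{Gre85,AS06}, and reading Hodge numbers off lattice point series goes back
to \cite{DKh86,Bat93}. Proposition~\ref{prop:count} is a graded form of the
volume identity \cite[Proposition 2.2]{HLLY}. It reflects the known structure
of the Cayley cone of a nef-partition; see \cite{BN08,Lee22}. What we add is
the observation that these tools, applied directly to \(T_{X}(-\log B)\), prove
the duality in one step.
\end{remark}

All varieties are complex. For a coherent sheaf \(\mathscr{F}\) we write
\(h^{q}(\mathscr{F})\) for the dimension of its \(q\)-th cohomology group.

\section{Preliminaries}

\subsection{Double covers}
\label{subsec:covers}
Let \(X\) be a smooth projective variety of dimension \(n\), and let \(s\) be a
section of \(\omega_{X}^{-2}\) whose divisor \(B\) is reduced with simple normal
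crossings. The equation \(y^{2}=s\) defines a double cover
\(\pi\colon Y\to X\) with \(\pi_{*}\sO_{Y}=\sO_{X}\oplus\omega_{X}\). Over a
point of \(B\) it reads \(y^{2}=x_{1}\cdots x_{k}\) in analytic coordinates.
This is the quotient of \(\mathbb{C}^{n}\) by the even sign changes of the first
\(k\) coordinates, so \(Y\) is an orbifold.

Let \(j\colon Y^{\mathrm{reg}}\to Y\) be the inclusion of the smooth locus and
put \(\tilde{\Omega}^{p}_{Y}=j_{*}\Omega^{p}_{Y^{\mathrm{reg}}}\). The Hodge
numbers of \(Y\) are \(h^{p,q}(Y)=h^{q}(\tilde{\Omega}^{p}_{Y})\); by
\cite[\S1]{Ste77} they are those of the pure Hodge structure on the cohomology
of \(Y\). In an orbifold chart, \(\tilde{\Omega}^{\bullet}_{Y}\) is the complex
of invariant holomorphic forms. It resolves \(\mathbb{C}\) by the Poincar\'e
lemma, and hence
\begin{equation}
\label{eq:euler}
\chitop(Y)=\sum_{p,q}(-1)^{p+q}h^{p,q}(Y).
\end{equation}

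Let \(\sT=T_{X}(-\log B)\) be the sheaf of vector fields tangent to every
component of \(B\). It is locally free of rank \(n\), with dual
\(\Omega^{1}_{X}(\log B)\).

\begin{proposition}
\label{prop:cover}
For \(0\le p,q\le n\) we have
\begin{align}
h^{p,q}(Y)&=h^{p,q}(X)+h^{q}(\wedge^{n-p}\sT),\label{eq:split}\\
h^{q}(\wedge^{p}\sT)&=h^{n-q}(\wedge^{n-p}\sT).\label{eq:serre}
\end{align}
\end{proposition}

\begin{proof}
Separating the forms on \(Y\) into invariant and anti-invariant parts gives
\begin{equation}
\label{eq:push}
\pi_{*}\tilde{\Omega}^{p}_{Y}\simeq
\Omega^{p}_{X}\oplus\bigl(\Omega^{p}_{X}(\log B)\otimes\omega_{X}\bigr);
\end{equation}
the local computation is written out in Appendix~\ref{app:push}. Since
\(\Omega^{n}_{X}(\log B)=\omega_{X}(B)\simeq\omega_{X}^{-1}\), we have
\(\wedge^{n}\sT\simeq\omega_{X}\), and so
\[
\Omega^{p}_{X}(\log B)\otimes\omega_{X}
=(\wedge^{p}\sT)^{*}\otimes\omega_{X}\simeq\wedge^{n-p}\sT.
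\]
Now \eqref{eq:split} follows because \(\pi\) is finite, and \eqref{eq:serre} is
Serre duality on \(X\).
\end{proof}

\subsection{Toric varieties and dual nef-partitions}
\label{subsec:toric}
Let \(M\) and \(N\) be dual lattices of rank \(n\). We identify a ray \(\rho\)
of a fan with its primitive generator, and write \(D_{\rho}\) for its divisor.
We use the following facts about the toric variety \(V\) of a complete fan
\(\Sigma\) in \(N_{\mathbb{R}}\).
\begin{itemize}
\item[(T1)] The characters \(t^{m}\), \(m\in M\), with
\(\langle m,\rho\rangle\ge-a_{\rho}\) for all rays \(\rho\) form a basis of the
global sections of \(\sO_{V}(\sum a_{\rho}D_{\rho})\)
\cite[Proposition 4.3.3]{CLS}.
\item[(T2)] A nef line bundle on \(V\) is globally generated and has no higher
cohomology \cite[Theorems 6.3.12 and 9.2.3]{CLS}.
\item[(T3)] If \(V\) is smooth and \(D=\sum D_{\rho}\), then
\(T_{V}(-\log D)\simeq\sO_{V}^{\oplus n}\), and hence
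\(\sO_{V}(D)\simeq\omega_{V}^{-1}\) \cite[\S4.3]{Ful93}.
\item[(T4)] If \(V\) is smooth and projective, then \(h^{p,q}(V)=0\) for
\(p\ne q\) \cite[Theorem 9.3.2]{CLS}, and
\[
\sum_{p}h^{p,p}(V)\,u^{p}=\sum_{\sigma\in\Sigma}(u-1)^{n-\dim\sigma}
=\sum_{\sigma\in\Sigma}u^{\dim\sigma}(1-u)^{n-\dim\sigma}.
\]
The first equality is in \cite[\S4.5]{Ful93}, and the second follows from it by
Poincar\'e duality.
\end{itemize}

Let \(\Delta\subset M_{\mathbb{R}}\) be a reflexive polytope and
\(\mathbf{P}_{\Delta}\) the toric variety of its normal fan. A
\emph{nef-partition} is a partition \(I_{1}\sqcup\cdots\sqcup I_{r}\) of the
rays of this fan such that each divisor \(\sum_{\rho\in I_{i}}D_{\rho}\) is
Cartier and nef. The section polytopes \(\Delta_{i}\) of these divisors have
Minkowski sum \(\Delta\). Put
\[
\nabla_{i}=\operatorname{Conv}(\{0\}\cup I_{i}),\qquad
\nabla=\nabla_{1}+\cdots+\nabla_{r}\subset N_{\mathbb{R}}.
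\]
By \cite[\S3]{Bor93} (see also \cite[\S3]{BN08}), \(\nabla\) is reflexive, the
\(\nabla_{i}\) are the section polytopes of a nef-partition on
\(\mathbf{P}_{\nabla}\), and repeating the construction returns the original
nef-partition. The two nef-partitions are called \emph{dual}.

From now on \(X\to\mathbf{P}_{\Delta}\) and \(X^{\vee}\to\mathbf{P}_{\nabla}\)
are smooth MPCP desingularizations, that is, projective crepant toric
resolutions. Let \(E_{i}\) be the pullback of \(\sum_{\rho\in I_{i}}D_{\rho}\)
to \(X\). The \(E_{i}\) are effective and nef, and by crepancy their sum is the
reduced toric boundary \(D\) of \(X\). We set
\[
\sE=\sO_{X}(E_{1})\oplus\cdots\oplus\sO_{X}(E_{r}).
\]

On the dual side, the fan \(\Sigma^{\vee}\) of \(X^{\vee}\) lies in
\(M_{\mathbb{R}}\) and refines the normal fan of \(\nabla\). Therefore the
function
\[
\varphi(m)=-\min_{v\in\nabla}\langle m,v\rangle
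\]
is linear on each cone of \(\Sigma^{\vee}\). Crepancy says that the ray
generators of \(\Sigma^{\vee}\) lie on the boundary of the polar polytope
\(\nabla^{\vee}=\{\varphi\le1\}\), so \(\varphi\) takes the value \(1\) on each
of them.

The next proposition is the only point of the computation at which \(X^{\vee}\)
enters.

\begin{proposition}
\label{prop:count}
As formal power series in \(u\),
\[
(1-u)^{n+r}\sum_{k\ge0}h^{0}(\Sym^{k}\sE)\,u^{k}
=\sum_{p=0}^{n}h^{p,p}(X^{\vee})\,u^{p}.
\]
\end{proposition}

\begin{proof}
For \(m\in M\) put
\(\varphi_{i}(m)=-\min_{v\in\nabla_{i}}\langle m,v\rangle\). This is the least
integer \(k\ge0\) such that \(\langle m,\rho\rangle\ge-k\) for all
\(\rho\in I_{i}\). Since \(\nabla\) is the Minkowski sum of the \(\nabla_{i}\),
we have \(\varphi=\varphi_{1}+\cdots+\varphi_{r}\).

The bundle \(\Sym^{k}\sE\) is the direct sum of the line bundles
\(\sO_{X}(\sum k_{i}E_{i})\) with \(k_{i}\ge0\) and \(\sum k_{i}=k\). Each of
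them is pulled back from the normal variety \(\mathbf{P}_{\Delta}\) by a proper
birational morphism, so its sections can be computed there. By (T1), they have
a basis consisting of the \(t^{m}\) with \(k_{i}\ge\varphi_{i}(m)\) for all
\(i\). Fixing \(m\) and summing over \(k_{1},\ldots,k_{r}\) first, we get
\begin{equation}
\label{eq:count-X}
\sum_{k\ge0}h^{0}(\Sym^{k}\sE)\,u^{k}
=\sum_{m\in M}\prod_{i=1}^{r}\frac{u^{\varphi_{i}(m)}}{1-u}
=\frac{1}{(1-u)^{r}}\sum_{m\in M}u^{\varphi(m)}.
\end{equation}

Every \(m\in M\) lies in the relative interior of exactly one cone
\(\sigma\in\Sigma^{\vee}\). Since \(X^{\vee}\) is smooth, the generators
\(\nu_{1},\ldots,\nu_{d}\) of \(\sigma\) are part of a basis of \(M\). The
lattice points in its relative interior are thus the sums
\(\sum c_{l}\nu_{l}\) with integers \(c_{l}\ge1\), and \(\varphi\) takes the
value \(\sum c_{l}\) at such a point. Hence
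\begin{equation}
\label{eq:count-dual}
\sum_{m\in M}u^{\varphi(m)}
=\sum_{\sigma\in\Sigma^{\vee}}\Bigl(\frac{u}{1-u}\Bigr)^{\dim\sigma}.
\end{equation}
Substitute \eqref{eq:count-dual} into \eqref{eq:count-X}, multiply by
\((1-u)^{n+r}\), and apply (T4) to \(X^{\vee}\).
\end{proof}

\begin{instance}[The projective plane]
\label{ex:plane}
Take \(X=\mathbb{P}^{2}\) and let \(E_{1},E_{2},E_{3}\) be the coordinate lines.
Then \(\sE\simeq\sO(1)^{\oplus3}\), the polygon \(\nabla\) is a hexagon, and
\(X^{\vee}\) is the del Pezzo surface of degree \(6\).
Proposition~\ref{prop:count} reads
\[
(1-u)^{5}\sum_{k\ge0}\binom{k+2}{2}^{2}u^{k}=1+4u+u^{2}.
\]
\end{instance}

\section{Mirror duality for Calabi--Yau double covers of toric manifolds}

We now construct \(Y\) and compute the cohomology of the bundles
\(\wedge^{p}\sT\) that appear in Proposition~\ref{prop:cover}. The notation is
that of \S\ref{subsec:toric}.

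\subsection{Gauge fixed double covers}
\label{subsec:gauge}
Regard \(\sO_{X}(E_{i})\) as a sheaf of rational functions on \(X\). Its global
sections are the Laurent polynomials with exponents in \(\Delta_{i}\), and the
section \(1\) has zero divisor \(E_{i}\). Choose a second nonzero section
\(f_{i}\), with zero divisor \(Z_{i}\). The product of these \(2r\) sections is a
section \(s\) of \(\sO_{X}(2D)\simeq\omega_{X}^{-2}\) with divisor
\[
B=D+Z_{1}+\cdots+Z_{r}.
\]

\begin{definition}[cf.~{\cite[\S3.1]{HLLY}}]
\label{def:gauge}
Suppose that each \(Z_{i}\) is smooth (possibly disconnected) and that \(B\) is
reduced with simple normal crossings. The cover \(Y\to X\) given by
\(y^{2}=s\) is then called a \emph{gauge fixed double cover}.
\end{definition}

The linear systems \(|E_{i}|\) are base point free by (T2). Bertini's theorem,
applied successively to \(X\) and to the strata of
\(D+Z_{1}+\cdots+Z_{i-1}\), shows that general \(f_{1},\ldots,f_{r}\) satisfy
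these conditions. Thus Definition~\ref{def:gauge} includes the general fibers
considered in \cite{HLLY}.

Since \(B\) contains \(D\), the bundle \(\sT=T_{X}(-\log B)\) has the following
description.

\begin{proposition}
\label{prop:sequence}
There is an exact sequence of vector bundles
\begin{equation}
\label{eq:sequence}
0\longrightarrow\sT\longrightarrow\sO_{X}^{\oplus(n+r)}
\overset{\Phi}{\longrightarrow}\sE\longrightarrow0.
\end{equation}
\end{proposition}

\begin{proof}
By (T3) we may identify the middle term with
\(T_{X}(-\log D)\oplus\sO_{X}^{\oplus r}\). Define
\[
\Phi(\xi,a_{1},\ldots,a_{r})=\bigl(\xi(f_{i})-a_{i}f_{i}\bigr)_{i=1}^{r}.
\]
Near a point \(x\in X\), write \(f_{i}=z_{i}/e_{i}\), where \(z_{i}\) and
\(e_{i}\) are local equations of \(Z_{i}\) and \(E_{i}\). In the frame
\(1/e_{1},\ldots,1/e_{r}\) of \(\sE\), the \(i\)-th component of \(\Phi\) is
\begin{equation}
\label{eq:local}
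\xi(z_{i})-\Bigl(a_{i}+\frac{\xi(e_{i})}{e_{i}}\Bigr)z_{i}.
\end{equation}
The function \(\xi(e_{i})/e_{i}\) is regular because \(\xi\) is tangent to
\(D\). So \(\Phi\) takes values in \(\sE\).

Given \(\xi\), the expression \eqref{eq:local} vanishes for some regular
\(a_{i}\) if and only if \(z_{i}\) divides \(\xi(z_{i})\), that is, if and only
if \(\xi\) is tangent to \(Z_{i}\). In that case \(a_{i}\) is unique. Projection
to \(\xi\) therefore identifies \(\ker\Phi\) with \(\sT\).

It remains to check that \(\Phi\) is surjective on the fiber at \(x\). If
\(z_{i}(x)\ne0\), we obtain the \(i\)-th basis vector by varying \(a_{i}\) alone.
The \(z_{i}\) that vanish at \(x\), together with equations of the components
of \(D\) through \(x\), are part of a coordinate system. For such \(i\) the
coordinate field \(\partial/\partial z_{i}\) is tangent to \(D\). By
\eqref{eq:local}, its image at \(x\) is the \(i\)-th basis vector modulo those
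already obtained.
\end{proof}

\subsection{Topological mirror duality}
Let \(Y\to X\) and \(Y^{\vee}\to X^{\vee}\) be any gauge fixed double covers for
a pair of dual nef-partitions.

\begin{theorem}
\label{thm:formula}
For \(0\le p,q\le n\) we have \(h^{q}(\wedge^{p}\sT)=h^{p,q}(X^{\vee})\).
Consequently
\[
h^{p,q}(Y)=h^{p,q}(X)+h^{n-p,q}(X^{\vee}).
\]
\end{theorem}

\begin{proof}
The Koszul complex of \(\Phi\) gives an exact sequence
\begin{equation}
\label{eq:koszul}
0\to\wedge^{p}\sT\to\sK^{0}\to\sK^{1}\to\cdots\to\sK^{p}\to0,
\end{equation}
where
\[
\sK^{k}=\wedge^{p-k}\bigl(\sO_{X}^{\oplus(n+r)}\bigr)\otimes\Sym^{k}\sE
\]
and the differential is contraction with \(\Phi\). Indeed, \eqref{eq:sequence}
splits locally. After a splitting, \(\sK^{\bullet}\) is the part of total degree
\(p\) in the tensor product of \(\wedge^{\bullet}\sT\) with
\(\wedge^{\bullet}\sE\otimes\Sym^{\bullet}\sE\), and the latter is the usual
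Koszul resolution of \(\sO_{X}\) over the polynomial algebra
\(\Sym^{\bullet}\sE\).

Each \(\sK^{k}\) is a direct sum of nef line bundles and so has no higher
cohomology, by (T2). The cohomology of \(\wedge^{p}\sT\) is therefore that of the
complex of global sections of \(\sK^{\bullet}\). In particular
\(h^{q}(\wedge^{p}\sT)=0\) for \(q>p\). Applying this to the pair
\((n-p,n-q)\) and using \eqref{eq:serre}, we get the same vanishing for \(q<p\).
By (T4), this proves the first assertion for \(p\ne q\).

Only degree \(p\) remains, so taking the Euler characteristic of the complex of
global sections gives
\[
h^{p}(\wedge^{p}\sT)
=\sum_{k=0}^{p}(-1)^{p-k}\binom{n+r}{p-k}\,h^{0}(\Sym^{k}\sE).
\]
This is the coefficient of \(u^{p}\) on the left side of
Proposition~\ref{prop:count}, and hence equals \(h^{p,p}(X^{\vee})\). The second
assertion now follows from \eqref{eq:split}.
\end{proof}

\begin{theorem}
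\label{thm:duality}
In every dimension \(n\) we have \(h^{p,q}(Y)=h^{n-p,q}(Y^{\vee})\) for all
\(p,q\), and \(\chitop(Y)=(-1)^{n}\chitop(Y^{\vee})\).
\end{theorem}

\begin{proof}
Duality of nef-partitions is an involution, so Theorem~\ref{thm:formula}
applies to \(Y^{\vee}\) with the roles of \(X\) and \(X^{\vee}\) exchanged. Thus
\[
h^{n-p,q}(Y^{\vee})=h^{n-p,q}(X^{\vee})+h^{p,q}(X)=h^{p,q}(Y).
\]
The statement about Euler characteristics follows from \eqref{eq:euler}.
\end{proof}

\begin{instance}[The projective plane, continued]
In Example~\ref{ex:plane}, the surface \(Y\) is a double plane branched along
six general lines. Theorem~\ref{thm:formula} gives \(h^{2,0}(Y)=1\) and
\(h^{1,1}(Y)=1+4=5\). This agrees with the value \(20-15\) for a \(K3\) surface
with \(15\) nodes.
\end{instance}

\begin{remark}
In the proof of Theorem~\ref{thm:formula}, the resolution \(X^{\vee}\) serves
only to interpret the series \(\sum_{m}u^{\varphi(m)}\). If only
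\(\mathbf{P}_{\Delta}\) has a smooth MPCP desingularization, the same argument
and \eqref{eq:count-X} give
\[
\sum_{p}h^{p}(\wedge^{p}\sT)\,u^{p}=(1-u)^{n}\sum_{m\in M}u^{\varphi(m)}
=(1-u)^{n+1}\sum_{k\ge0}\#(k\nabla^{\vee}\cap M)\,u^{k}.
\]
The anti-invariant Hodge numbers of \(Y\) are then the coefficients of the
Ehrhart \(h^{*}\)-polynomial of \(\nabla^{\vee}\).
\end{remark}

\appendix
\section{Differential forms on a double cover}
\label{app:push}
We prove \eqref{eq:push} in the notation of \S\ref{subsec:covers}. Put
\(X^{\circ}=X\setminus\operatorname{Sing}(B)\), so that
\(Y^{\mathrm{reg}}=\pi^{-1}(X^{\circ})\). Each side of \eqref{eq:push} is the
direct image of its restriction to \(X^{\circ}\). For the left side this holds
by the definition of \(\tilde{\Omega}^{p}_{Y}\). For the right side it holds
because the sheaf is locally free and \(X\setminus X^{\circ}\) has codimension
at least \(2\). It therefore suffices to work over \(X^{\circ}\).

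Let \(y\) be a local generator of the anti-invariant summand
\(\omega_{X}\subset\pi_{*}\sO_{Y}\). The rule
\[
(\alpha,\ \beta\otimes y)\longmapsto\pi^{*}\alpha+y\,\pi^{*}\beta
\]
does not depend on the choice of \(y\), and it maps the right side of
\eqref{eq:push} to rational \(p\)-forms on \(Y\). Away from \(B\) it is an
isomorphism onto \(\pi_{*}\Omega^{p}_{Y}\), since \(\pi\) is \'etale there. Near
a smooth point of \(B\), choose coordinates \(x_{1},\ldots,x_{n}\) with
\(x_{1}=y^{2}\). Then \(y,x_{2},\ldots,x_{n}\) are coordinates on \(Y\), and
\(\pi_{*}\Omega^{p}_{Y}\) has the \(\sO_{X}\)-basis
\begin{align*}
&\mathrm{d}x_{J}, &
2y\,\mathrm{d}y\wedge\mathrm{d}x_{K}&=\mathrm{d}x_{1}\wedge\mathrm{d}x_{K},\\
&y\,\mathrm{d}x_{J}, &
2\,\mathrm{d}y\wedge\mathrm{d}x_{K}
&=y\,\frac{\mathrm{d}x_{1}}{x_{1}}\wedge\mathrm{d}x_{K},
\end{align*}
where \(J\) and \(K\) run over the subsets of \(\{2,\ldots,n\}\) of sizes \(p\)
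and \(p-1\). The first row is a basis of \(\Omega^{p}_{X}\), and the second is
\(y\) times a basis of \(\Omega^{p}_{X}(\log B)\). So the map is an isomorphism
onto \(\pi_{*}\Omega^{p}_{Y}\) at these points as well.\qed

\end{document}
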